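\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\low}{{\rm low}}
\newcommand{\best}{{\rm best}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cS}{{\cal S}}

\title{\bf Thin decompositions and cheapest globally rigid supergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of making a graph globally rigid in $\R^d$ by adding edges of minimum total cost. Jord\'an and Vill\'anyi gave a 5-approximation algorithm for $d=2$. We lower this ratio to $11/4+\eps$ for arbitrary input graphs, to $7/4+\eps$ for rigid input graphs, and to $2$ for 3-connected input graphs. The first two bounds rest on a decomposition theorem for a covering problem on trees. It also yields a $(7/4+\eps)$-approximation for making a connected graph 2-vertex-connected under arbitrary costs. In every dimension we give a randomized $(2+\ln n)$-approximation for graphs on $n$ vertices.
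\end{abstract}

\section{Introduction}

A {\it framework} $(G,p)$ in $\R^d$ consists of a graph $G=(V,E)$ and a map $p:V\to\R^d$. It is {\it globally rigid} if every map $q:V\to\R^d$ that gives each edge the same length as $p$ does also gives each pair of vertices the same distance. It is {\it generic} if the coordinates of $p$ are algebraically independent over $\mathbb Q$. By results of Connelly \cite{Con} and of Gortler, Healy and Thurston \cite{GHT}, if one generic framework of $G$ in $\R^d$ is globally rigid, then all of them are. In that case the graph $G$ is called {\it globally rigid} in $\R^d$.

In the {\it cheapest globally rigid supergraph} problem we are given $G$, $d$, and a non-negative, possibly infinite, cost $c(f)$ for each non-edge $f$. We have to find a cheapest set $F$ of non-edges for which $G+F$ is globally rigid in $\R^d$. The problem is NP-hard in every dimension \cite{JM}. For $d=1$ it asks for a cheapest 2-connected supergraph, and a 2-approximation is known \cite{KR}. Jord\'an and Mih\'alyk\'o \cite{JM} obtained constant ratios for special cost functions, and Kir\'aly and Mih\'alyk\'o \cite{KM} solved the unit cost case for rigid graphs in the plane. For general costs and $d=2$, Jord\'an and Vill\'anyi \cite{JV} gave a 5-approximation. Their algorithm first makes the graph rigid and then solves two augmentation problems on a tree, each within a factor of 2. We know of no better ratio for $d=2$, and of no approximation algorithm for general costs and $d\geq3$.

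Our main result is a deterministic $(11/4+\eps)$-approximation for $d=2$, for every fixed $\eps>0$. For rigid input graphs its ratio is $7/4+\eps$ (Theorem \ref{thm:main}). We treat the two tree problems of \cite{JV} as a single problem and approximate it within $7/4+\eps$. A special case is the problem of making a connected graph 2-vertex-connected. Here ratios below 2 were known for unit costs \cite{Nutov,AHS}, but to our knowledge the ratio 2 of Frederickson and J\'aJ\'a \cite{FJ} had not been improved for general costs.

The closest earlier work on the tree problem is the $(3/2+\eps)$-approximation of Traub and Zenklusen for edge-connectivity augmentation \cite{TZ,TZ2}. From it we take the local search with witnesses and a potential, the dynamic program over thin sets, and the idea of cutting a dependency forest at periodic levels. Vertex separators bring a new difficulty. A new edge between two sides of a separator only connects these sides to each other, so each separator imposes a spanning tree condition. Our main structural result, Theorem \ref{thm:dec}, is a decomposition theorem that respects these conditions.

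We prove two further results by different methods. For 3-connected input graphs we obtain a 2-approximation in the plane (Theorem \ref{thm:3conn}), and for all $d$ we obtain a randomized $(2+\ln|V|)$-approximation (Theorem \ref{thm:alld}). We do not reach the ratio 2 for all input graphs in the plane, nor a constant ratio for $d\geq 3$. The ratio 2 is the natural target: by coning \cite{CW}, any smaller constant would also improve on \cite{KR}.

The paper is organized as follows. Section \ref{sec:pre} collects the facts we need from rigidity theory. Section \ref{sec:tree} introduces the tree problem and states the decomposition theorem, which is proved in Section \ref{sec:dec}. The main algorithm is in Section \ref{sec:main}. Sections \ref{sec:3conn} and \ref{sec:alld} deal with 3-connected graphs and higher dimensions. Section \ref{sec:algo} verifies the running time.

\section{Preliminaries}\label{sec:pre}

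We write $n=|V|$ and denote the optimum of the problem under discussion by $\OPT$. We discard the non-edges of infinite cost, and we assume that the remaining instance is feasible and has integer costs. A graph on at most $d+1$ vertices is globally rigid in $\R^d$ only if it is complete, so we also assume that $n\geq d+2$.

The {\it rigidity matrix} of $(G,p)$ has a row for each edge $uv$, with $p(u)-p(v)$ in the $d$ columns of $u$, with $p(v)-p(u)$ in those of $v$, and with zeros elsewhere. For generic $p$ its rows define the {\it rigidity matroid} ${\cal R}_d(G)$, whose rank function is denoted by $r_d$. A graph on $n\geq d$ vertices has rank at most $dn-\binom{d+1}{2}$, and it is {\it rigid} if equality holds. Globally rigid graphs are rigid. A cheapest rigid supergraph can be found by the greedy algorithm, and its cost is at most $\OPT$. The function $r_2$ can be computed in polynomial time. A graph without isolated vertices is {\it ${\cal R}_2$-connected} if the matroid ${\cal R}_2(G)$ is connected.

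\begin{theorem}\cite{JJ}\label{thm:JJ}
Every ${\cal R}_2$-connected graph is rigid in $\R^2$. A graph on at least four vertices is globally rigid in $\R^2$ exactly when it is 3-connected and ${\cal R}_2$-connected.
\end{theorem}

Let $R$ be a tree and let $\cH$ and $\cQ$ be disjoint sets of its nodes, with $\cQ\neq V(R)$. We call a family of paths of $R$ {\it sufficient} if
\begin{enumerate}[(i),noitemsep]
\item every $H\in\cH$ lies on one of the paths, and
\item for every $Q\in\cQ$, the forest $R-Q$ becomes connected when we add an edge between the two ends of each path that has $Q$ as an internal node.
\end{enumerate}
The next theorem restates Lemma 3.2, Theorem 5.3 and Section 9 of \cite{JV}. There $R$ is the tree representation of the totally loose closure of $G$, and $P_f$ is empty if $f$ is an edge of that closure.

\begin{theorem}\cite{JV}\label{thm:JV}
Let $G$ be rigid in $\R^2$. In polynomial time we can construct $R$, $\cH$, $\cQ$ as above and a possibly empty path $P_f$ of $R$ for each non-edge $f$, so that $G+F$ is globally rigid in $\R^2$ if and only if $\{P_f:f\in F\}$ is sufficient.
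\end{theorem}

\section{A covering problem on trees}\label{sec:tree}

\subsection{The link problem}

Let $T$ be a rooted tree, drawn with its root at the top. Let $\delta(t)$ be the set of edges between a node $t$ and its children. A {\it link} consists of a node, its {\it apex}, and two descending paths that start at the apex, its {\it arms}. The arms may overlap and may have no edges. There are two types of links.
\begin{itemize}[noitemsep]
\item The {\it legs} of a {\it plain} link are its two arms.
\item The arms of a {\it joining} link start with two different edges. The link {\it joins} these edges, and its {\it legs} are the arms without their first edges.
\end{itemize}
A link {\it covers} the edges of its legs. It {\it meets} the nodes of its arms, and it {\it passes} those that differ from the apex. A set of links is {\it $K$-thin} if at most $K$ of them meet any one node.

For a set $F$ of links let $\Gamma(F)$ be the following graph on the vertex set $E(T)\cup\{o\}$, where $o$ is a new vertex. It contains $eo$ if a link of $F$ covers $e$, and it contains $ee'$ if a link of $F$ joins $e$ and $e'$. We call $F$ {\it feasible} if $\Gamma(F)$ is connected. Equivalently, $\delta(t)\cup\{o\}$ induces a connected subgraph for every node $t$. In the {\it link problem} we are given $T$ and a feasible set $\cL$ of links with non-negative costs $c$, and we look for a cheapest feasible subset of $\cL$.

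\begin{lemma}\label{lem:red}
Finding a cheapest sufficient subfamily of a given family of paths reduces to the link problem in polynomial time, with no change in the cost of solutions.
\end{lemma}
\begin{proof}
Root $R$ at a node outside $\cQ$. Obtain $T$ by inserting a new node $x'$ directly above every node $x$. Call the edges $HH'$ with $H\in\cH$ and the edges of $\delta(Q)$ with $Q\in\cQ$ essential. For each other edge add a plain link of cost zero that covers only this edge.

Let $P$ be a path of the family. We may ignore $P$ if it is empty or is a single node of $\cQ$. Let $x$ be its highest node and consider the two paths of $T$ from $x$ to the ends of $P$. We turn them into a link with the same cost as $P$. If $x\notin\cH\cup\cQ$, they are the arms of a plain link. If $x\in\cH$, we first extend both by the edge $x'x$ and again take a plain link. If $x\in\cQ$ is internal to $P$, they are the arms of a joining link. If $x\in\cQ$ is an end of $P$, we delete the first edge of the non-trivial one and take the rest as the only non-trivial arm of a plain link.

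This link covers $HH'$ if and only if $H$ lies on $P$. For a child $y$ of $Q$ in $R$, it covers $Qy'$ if and only if $P$ runs from the component of $R-Q$ containing $y$ to the component containing the root. It joins $Qy_1'$ and $Qy_2'$ if and only if $P$ runs between the components containing $y_1$ and $y_2$. Thus sufficiency says precisely that all essential edges are connected to $o$.
\end{proof}

\subsection{Witnesses and moves}

A {\it witness system} consists of a partition $\cW$ of $E(T)$ into descending paths, called {\it witnesses}, and a map $\pi:E(T)\to E(T)\cup\{o\}$. The highest edge of a witness is a {\it top} edge, and its other edges are {\it inner} edges. We require that $\pi(e)\in\delta(t)\cup\{o\}$ for $e\in\delta(t)$, that $\pi(e)=o$ for every inner edge $e$, and that iterating $\pi$ always leads to $o$. Note that each set $\delta(t)$ contains at most one inner edge.

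The pairs $e\pi(e)$ form a spanning tree $U$ on $E(T)\cup\{o\}$. For $D\subseteq\cW$ let $U-D$ be obtained by deleting $e\pi(e)$ for all edges $e$ of the witnesses in $D$. A {\it move} is a pair $(C,D)$ with $C\subseteq\cL$ and $D\subseteq\cW$ for which $(U-D)\cup\Gamma(C)$ is connected.

\begin{theorem}\label{thm:dec}
For every $\eps>0$ there is an integer $K$ with the following property. Given a witness system, weights $w:\cW\to\R_{\geq0}$ and a feasible set $F$, there are moves $(C_i,D_i)$ such that the sets $C_i$ are pairwise disjoint $K$-thin subsets of $F$ and $\sum_i w(D_i)\geq(1-\eps)w(\cW)$.
\end{theorem}

\section{Thin decompositions}\label{sec:dec}

In this section we prove Theorem \ref{thm:dec}. Fix an integer $m\geq2$ with $35/m\leq\eps$, and put $k=m^{m+1}$. All links in this section belong to $F$, and an edge is {\it covered} if some link covers it.

For a covered edge $e$ let $\low(e)$ be a link with lowest apex among those covering $e$. Let $S(e)$ be the segment of the witness of $e$ from $e$ up to its top edge. If some link covers all of $S(e)$, let $\best(e)$ be such a link with lowest apex. Otherwise let $\best(e)$ be a link that covers the longest possible segment of $S(e)$ starting at $e$. In both cases, if a single link covers a segment of $S(e)$ starting at $e$, then so does $\best(e)$.

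\subsection{Exchanges at a single node}\label{sub:node}

Fix a node $t$, and let $z$ denote the inner edge of $\delta(t)$, if there is one. Give each top edge the weight of its witness, and let $M_t$ be the total weight of the top edges in $\delta(t)$. Thus $\sum_tM_t=w(\cW)$.

Suppose that for each $e\in\delta(t)$ we have chosen a link $s(e)$ that covers or joins $e$. We call $e$ {\it settled} in the first case and {\it active} in the second. We assume that $z$ is settled if it is covered. If $z$ is settled, then we identify it with $o$ throughout this subsection.

Let $U_t$ be the tree induced by $U$ on $\delta(t)\cup\{o\}$. On the same vertices we define a multigraph whose edges we call {\it bonds}. Each link joining $e,e'\in\delta(t)$ {\it supplies} a bond $ee'$. For each covered top edge $e\in\delta(t)$, the link $\low(e)$ supplies a bond $eo$. Since $F$ is feasible, this multigraph is connected.

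\begin{lemma}\label{lem:node}
There are pairwise disjoint sets of bonds, called {\it pieces}, and an assignment of some active edges to pieces, with the following properties.
\begin{enumerate}[(a)]
\item Each piece has at most $3k$ bonds, and at most one of them is incident with $o$.
\item If $e$ is assigned to a piece, then the piece contains the bond supplied by $s(e)$. If $z$ is active, then it is assigned.
\item Consider any pairwise disjoint {\it groups}, each consisting of pieces and settled edges. Then there is a set $Y_t\subseteq\delta(t)$ of top edges, of weight at most $33M_t/m$, which contains all unassigned active edges and for which each group gives a connected graph as follows. Delete $e\pi(e)$ from $U_t$ for every $e\notin Y_t$ that is a settled edge of the group or is assigned to one of its pieces. Then add the bonds of its pieces and the pairs $eo$ for its settled edges $e$.
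\end{enumerate}
\end{lemma}
\begin{proof}
We first sort the edges into well separated weight classes by a standard shifting argument. Write $M=M_t$. For $j\geq0$ let bucket $j$ consist of the top edges with weight in $(Mm^{-j-1},Mm^{-j}]$. If $z$ is active, put it into bucket $0$. For some $r\in\{1,\dots,m\}$ the buckets $r,r+m,r+2m,\dots$ have total weight at most $M/m$. Put their edges into $Y_t$, along with the top edges of weight zero.

The runs of consecutive remaining buckets form classes $A_1,A_2,\dots$, from heavy to light. Let $(l_i,u_i]$ be the weight range of $A_i$, so that $u_i\leq m^ml_i$ and $u_{i+1}=l_i/m$. Put $n_i=|A_i|$ and $N_i=n_1+\dots+n_{i-1}$. We have $\sum_in_il_i\leq2M$ and $\sum_{i>j}u_i\leq2l_j/m$. Hence
\begin{equation}\label{eq:classes}
\sum_iu_iN_i\leq\frac{4M}{m}\qquad\text{and}\qquad\sum_i\frac{2u_in_i}{k}\leq\frac{4M}{m}.
\end{equation}
Each top edge of $A_1$ weighs more than $M/m^m$, so $n_1\leq m^m$.

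We construct the pieces class by class, using at most $2n_i$ bonds for $A_i$. Contract in $U_t$ all pairs $e\pi(e)$ with $e\notin A_i$. We call the vertices of the resulting tree {\it clusters}. There is one cluster $[e]$ for each $e\in A_i$, and one more cluster $[o]$. Order the clusters so that $[o]$ is first and $[e]$ comes after the cluster containing $\pi(e)$. A bond is {\it free} if no earlier class has used it. The free bonds form a multigraph on the clusters with at most $2N_i+1$ components.

For every active $e\in A_i$, select the bond supplied by $s(e)$ if it is free. This fails for at most $4N_i$ edges. Then, as long as possible, select a free bond between two components of the graph of selected bonds. Altogether at most $2n_i$ bonds are selected.

A {\it branch} is a component of the selected graph minus $[o]$, together with its bonds to $[o]$. Every selected bond lies in exactly one branch. Each branch has at most one bond to $[o]$. Indeed, in the first round each cluster other than $[o]$ selects at most one incident bond, so a branch on $p$ such clusters has at most $p$ bonds, and at least $p-1$ of them avoid $[o]$. The second round never adds a bond between two vertices that are both connected to $[o]$, so it preserves the property.

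A branch with at most $3k$ bonds becomes a piece. A larger branch is partitioned into connected pieces, each with between $k$ and $3k$ bonds. To see that this is possible, turn the branch into a rooted tree by detaching one end of each bond outside a spanning tree. Take a lowest vertex with at least $k$ bonds below it, and cut off some of the subtrees hanging from it, with between $k$ and $2k$ bonds in total. Repeat until at most $3k$ bonds remain.

If the bond of $s(e)$ was selected for $e\in A_i$, assign $e$ to the piece containing this bond, unless $[e]$ is the first cluster touched by that piece. This exception arises only in pieces that do not touch $[o]$, and there are at most $2N_i+2n_i/k$ of these. So at most $6N_i+2n_i/k$ active edges of $A_i$ are unassigned. We put them into $Y_t$. For $i=1$ all bonds are free and $2n_1\leq3k$, so every piece touches $[o]$ and every active edge is assigned. This proves (a) and (b).

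To prove (c), fix a group, and let $X_i$ be the set of edges of $A_i$ that are settled edges of the group or are assigned to its pieces. For a set $X$ let $U(X)$ be obtained from $U_t$ by deleting $e\pi(e)$ for $e\in X$ and then making the additions described in (c). The graph $U(X_i)$ is connected. Indeed, its clusters are intact, and each cluster $[e]$ is connected to an earlier one, by $e\pi(e)$, by $eo$, or through a piece.

We now choose $X_i'\subseteq X_i$ in turn so that $U(X_1'\cup\dots\cup X_i')$ is connected. Let $X=X_1'\cup\dots\cup X_{i-1}'$. As $U(X_i)$ is connected, $U(X\cup X_i)$ has at most $|X|+1$ components. As $U(X)$ is connected, we can reconnect them by restoring $e\pi(e)$ for at most $|X|$ edges $e\in X_i$. Put these edges into $Y_t$ and let $X_i'$ be the rest. The groups are disjoint, so over all groups this adds at most $N_i$ edges of $A_i$ to $Y_t$. In particular $z\notin Y_t$. By \eqref{eq:classes} the weight of $Y_t$ is at most
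\[
\frac Mm+\sum_iu_i\Big(7N_i+\frac{2n_i}{k}\Big)\leq\frac{33M}{m}.\qedhere
\]
\end{proof}

\subsection{The forest of blocks}

We process the nodes of $T$ from the bottom up. When we reach $t$, an edge $e\in\delta(t)$ may have {\it inherited} a link that covers or joins it. We choose $s(e)$ as follows.
\begin{itemize}[noitemsep]
\item If $e$ has inherited nothing, then $s(e)=\best(e)$ if $e$ is covered, and otherwise $s(e)$ is any link joining $e$.
\item If $e$ is a covered inner edge and its inherited link joins it, then $s(e)=\best(e)$.
\item In all other cases $s(e)$ is the inherited link.
\end{itemize}
We call $e$ {\it fresh} if one of the first two rules sets $s(e)=\best(e)$. A covered inner edge is always settled, so we may apply Lemma \ref{lem:node}.

Each piece gives a {\it unit}, consisting of the links that supply its bonds. Each settled edge $e$ gives a unit consisting of $s(e)$ and the link inherited by $e$, if any. We merge units that share a link with apex $t$, transitively, and call the results the {\it blocks} at $t$. A link with apex $t$ that lies in no unit forms a block by itself. A settled edge, or an edge assigned to a piece, is {\it assigned} to the block containing the corresponding unit. The inner edge $z$ of $\delta(t)$ is always assigned.

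\begin{lemma}\label{lem:block}
A block at $t$ contains at most $15k$ links. At most one of them, its {\it provider}, covers an edge of $\delta(t)$. No other link of the block passes $t$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:node}(a), a unit has at most one link covering an edge of $\delta(t)$, which we call its provider. Its other links are joining links with apex $t$. Such a joining link lies in two units only if it is inherited by a settled $z$ and also supplies a bond of a piece. That bond is incident with $z=o$, so the piece has no provider and shares no other link. Hence all units of a block that have a provider have the same one. A link covers at most two edges $e$ of $\delta(t)$, and it is a provider only as $s(e)$ or $\low(e)$. So a block has at most five units.
\end{proof}

If the block of $z$ contains a link that passes $t$, then the edge above $t$ inherits this link. In all other cases that edge inherits nothing. This completes the processing of $t$. Note that the block of an assigned edge always contains the link it has inherited. Consequently, an inherited link is handed on along the witness until its apex or the top edge of the witness is reached.

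The {\it home} of a link is the block at its apex that contains it. We give each block $B$ at most one outgoing arc. If $B$ contains a link $\ell$ passing its node, there is a {\it link arc}, with link $\ell$, from $B$ to the home of $\ell$. Otherwise, if an inner edge is assigned to $B$ and the next edge up its witness is assigned to a block $B'$, there is a {\it step} from $B$ to $B'$. All arcs lead strictly upwards in $T$, so they form a forest directed towards its roots.

An arc is {\it quiet} if inner edges of the same witness are assigned to its two ends. The {\it level} of a non-quiet arc is the number of non-quiet arcs on the path from its head to the root.

Consider a witness with edges $e_1,\dots,e_p$, listed upwards, all of which are assigned, say to blocks $B_1,\dots,B_p$. The witness {\it needs} the arcs leaving $B_1,\dots,B_{p-1}$, and also the arc leaving $B_p$ if it is a link arc. In the latter case let $B^*$ be its head. By the way links are handed on, the arc leaving $B_j$, $j<p$, ends in a later $B_i$ or in $B^*$. So the needed arcs connect $B_1,\dots,B_p$ and the homes of all their links. Each non-quiet needed arc ends in $B_p$ or $B^*$, so these arcs have at most two different levels.

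It follows that for some residue class modulo $m$, the witnesses that need a non-quiet arc with level in this class have total weight at most $2w(\cW)/m$. Delete all non-quiet arcs with level in this class. For each remaining tree $\cT$, let $C(\cT)$ be the set of links whose home is in $\cT$. These sets partition $F$, and every directed path of $\cT$ has fewer than $m$ non-quiet arcs.

\begin{lemma}\label{lem:moves}
There are moves $(C(\cT),D(\cT))$ with $\sum_\cT w(D(\cT))\geq(1-35/m)w(\cW)$.
\end{lemma}
\begin{proof}
At each node $t$ we form one group for every tree $\cT$. It consists of the pieces and settled edges whose units belong to blocks of $\cT$ and have all their links in $C(\cT)$. Lemma \ref{lem:node}(c) gives sets $Y_t$. Discard the witnesses whose top edge lies in some $Y_t$, and those that need a deleted arc. Their total weight is at most $35w(\cW)/m$.

For every other witness, all its edges are assigned, and their blocks lie in one tree $\cT$ together with the homes of all links of these blocks. Put the witness into $D(\cT)$. Consider the subgraph of $(U-D(\cT))\cup\Gamma(C(\cT))$ on $\delta(t)\cup\{o\}$. If $z$ is settled, then this subgraph contains $zo$, because either the witness of $z$ is not in $D(\cT)$ or $s(z)\in C(\cT)$. After contracting $zo$ in that case, it contains the connected graph of Lemma \ref{lem:node}(c). Hence we have a move.
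\end{proof}

\subsection{Thinness}

Fix one of the trees $\cT$ and a node $t$. Let $\Pi$ be the path from $t$ to the root of $T$. A block of $\cT$ is {\it terminal} if it is the home of a link that meets $t$. We have to bound the number of terminal blocks.

Let $\cS$ be the union of the paths from the terminal blocks to the root of $\cT$. All blocks of $\cS$ lie at nodes of $\Pi$. A {\it trail} of a block $B$ of $\cS$ is a directed path from a terminal block to $B$. A block at a node $v\neq t$ of $\Pi$ is {\it regular} if the edge of $\Pi$ in $\delta(v)$ is inner and is assigned to it.

\begin{lemma}\label{lem:trail}
\begin{enumerate}[(a)]
\item A trail contains at most $m$ blocks that are not regular.
\item Let $B$ be a block of $\cS$ at $v$, and let $S$ be a non-empty segment of $\Pi$ below $v$. If some trail of $B$ has no block at the upper end of an edge of $S$, then $S$ is covered by a single link with apex at or below $v$.
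\item If an edge is covered by its inherited link, and this link passes its upper end, then the block of the edge is not in $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The witness belonging to a quiet arc of $\cS$ runs along $\Pi$ from the node of the tail to the node of the head. So the head is regular. Fewer than $m$ arcs of a trail are non-quiet.

(b) Let $B'$ be the first block of the trail that lies above $S$. If it is the first block of the whole trail, take a link with home $B'$ that meets $t$. Otherwise the previous block lies at or below the lower end of $S$, so it is at least two nodes below $B'$. The arc between them is then a link arc, and we take its link. In both cases $S$ lies on an arm of the link and avoids the first edge of that arm.

(c) The unit of the edge consists of the inherited link alone, and it is a whole block. This block is the home of no link, so it is not terminal and no link arc enters it. No step enters it either, since the edge has inherited a link.
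\end{proof}

\begin{lemma}\label{lem:deg}
At most $\Delta=1+15k(2m+7)$ arcs of $\cS$ enter any block $B$.
\end{lemma}
\begin{proof}
At most one step of $\cS$ enters $B$. Fix a link $\ell$ with home $B$. It suffices to show that at most $2m+7$ link arcs of $\cS$ have link $\ell$. The tail of such an arc has provider $\ell$. So either it contains the unit of a settled edge $x$ with $s(x)=\ell$, or it contains a piece with a bond $xo$, where $x$ is a top edge with $\low(x)=\ell$. We call these the first and the second type. The edge $x$ and the type determine the tail.

Each arm of $\ell$ leaves $\Pi$ at most once, so at most four tails have $x\notin\Pi$. From now on let $x\in\Pi$. For the second type put $S=\{x\}$. For the first type put $S=S(x)$. In the first type $x$ is fresh by Lemma \ref{lem:trail}(c), and different edges $x$ lie in different witnesses, since $\ell$ is handed on along a witness. The edges of $\Pi$ covered by $\ell$ form a segment, and at most one of these witnesses extends above it. Discard the corresponding tail. For each remaining tail, $\ell$ has lowest apex among the links that cover $S$, and within one type the segments $S$ are pairwise disjoint.

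Let $B_1,\dots,B_q$ be the remaining tails of one type, listed upwards, with segments $S_1,\dots,S_q$. Fix a trail of $B_q$ and let $j<q$. The segment $S_j$ lies below the node of $B_q$, while the apex of $\ell$ lies strictly above that node. By Lemma \ref{lem:trail}(b), the trail therefore has a block $B_j'$ at the upper end of an edge of $S_j$.

This block is not regular. For the second type this holds because $x$ is a top edge. For the first type, a regular $B_j'$ would be the block of an edge of $S_j$ and would contain $\ell$. Its outgoing arc would then lead to $B$, whereas the trail continues to $B_q$. By Lemma \ref{lem:trail}(a) we get $q-1\leq m$. The number of tails is at most $4+1+2(m+1)$.
\end{proof}

A block of $\cS$ is a {\it fork} if it is terminal or at least two arcs of $\cS$ enter it.

\begin{lemma}\label{lem:fork}
If $B_1,\dots,B_p$ is a directed path of quiet arcs in $\cS$ and $B_p$ is a fork, then $p\leq4m+5$.
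\end{lemma}
\begin{proof}
Suppose that $p\geq4m+6$. Let $B_i$ lie at $v_i$, and for $i\geq2$ let $y_i$ be the edge of $\Pi$ in $\delta(v_i)$. The edges of $\Pi$ between $v_1$ and $v_p$ are inner edges of one witness, and $y_i$ is assigned to $B_i$. Since $B_p$ is a fork, it has a trail that avoids $B_1,\dots,B_{p-1}$.

This trail has no regular block strictly between $v_1$ and $v_p$. Indeed, the only regular block at $v_i$ is $B_i$. If $v$ lies strictly between $v_i$ and $v_{i+1}$, then the edge of $\Pi$ in $\delta(v)$ inherits the link of the arc $B_iB_{i+1}$, and Lemma \ref{lem:trail}(c) applies. Hence the trail has at most $m$ blocks strictly between $v_1$ and $v_p$. So for some $i\in\{2,6,\dots,4m+2\}$ it has no block on the part of $\Pi$ from $v_i$ to $v_{i+3}$. By Lemma \ref{lem:trail}(b), one link covers all edges from $y_i$ to $y_{i+3}$.

If $y_i$ is fresh, then $\best(y_i)$ covers $y_{i+3}$. The arc leaving $B_i$ then ends at or above $v_{i+3}$, a contradiction. So $s(y_i)$ is inherited. It is the link of the arc $B_{i-1}B_i$, and thus its apex is $v_i$. By Lemma \ref{lem:block} no link of $B_i$ passes $v_i$. Therefore $B_iB_{i+1}$ is a step and $y_{i+1}$ is fresh. Now $\best(y_{i+1})$ covers $y_{i+3}$, and the arc leaving $B_{i+1}$ ends at or above $v_{i+3}$. This is again a contradiction.
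\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Removing the non-quiet arcs splits a directed path of $\cS$ into at most $m$ subpaths. By Lemma \ref{lem:fork} the path contains at most $h=m(4m+5)$ forks. By Lemma \ref{lem:deg}, $\cS$ then has at most $\Delta^h$ forks, and in particular at most $\Delta^h$ terminal blocks. Thus every $C(\cT)$ is $K$-thin for $K=15k\Delta^h$, which depends only on $\eps$. Lemma \ref{lem:moves} completes the proof.
\end{proof}

\section{Cheapest globally rigid supergraphs in $\R^2$}\label{sec:main}

We now turn Theorem \ref{thm:dec} into a local search algorithm for the link problem. The {\it parts} of a link are its two legs and, for a joining link, its {\it join}. For a set $W$ of parts we define $\Gamma(W)$ and feasibility as before, using only the legs and joins in $W$. Let $F(W)$ be the set of links with a part in $W$. If $W$ is feasible, then so is $F(W)$. Let $j_\ell$ be the number of parts of $\ell$ in $W$, and define the {\it potential}
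\[
\Phi(W)=\sum_{\ell\in\cL}g(j_\ell)c(\ell),\qquad\text{where}\quad g(0)=0,\quad g(1)=1,\quad g(2)=\tfrac32,\quad g(3)=\tfrac74.
\]
The {\it gain} of a move $(C,D)$ is $w(D)-\frac74c(C)$.

\begin{lemma}\label{lem:witness}
Given a feasible set of parts, we can find in polynomial time a feasible subset $W$, a witness system, and weights $w$ with $w(\cW)=c(F(W))$, such that every move of gain $\gamma$ yields a feasible set $W'$ with $\Phi(W')\leq\Phi(W)-\gamma$.
\end{lemma}
\begin{proof}
Put $\pi(e)=o$ for each edge $e$ on one of the given legs. By feasibility, we can choose for each other edge $e$ one of the given joins, between $e$ and an edge $\pi(e)$, so that iterating $\pi$ leads to $o$. The chosen joins are distinct.

Scan the edges of $T$ from the top down. Whenever $e$ is not yet in a witness, start a new witness at $e$. If $e$ lies on a given leg, the witness is the portion of one such leg from $e$ downwards, and it {\it owns} this leg. Otherwise the witness owns the join chosen for $e$. If the leg of the same link directly below $e$ is also among the given parts, then the witness consists of $e$ and this leg, and it owns the leg as well. If not, it consists of $e$ alone.

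An earlier witness containing an edge of the new one would contain $e$. So we get a witness system, and no part is owned twice. Let $W$ be the set of owned parts. The parts owned by a witness provide $e\pi(e)$ for all its edges $e$. Hence $W$ is feasible. For a move $(C,D)$, so is the set $W'$ obtained by removing the parts owned by $D$ and then adding all parts of the links in $C$.

If all three parts of a link are in $W$, then its join and one of its legs have the same owner. So the parts of each $\ell\in F(W)$ have one or two owners. A sole owner gets weight $c(\ell)$. Two owners of one part each get $c(\ell)/2$ each. In the remaining case the owner of two parts gets $3c(\ell)/4$ and the other gets $c(\ell)/4$. Since
\[
g(2)-g(1)=\tfrac12,\qquad g(3)-g(1)=\tfrac34,\qquad g(3)-g(2)=\tfrac14,
\]
and $g(j)\geq1$ for $j\geq1$, removing the parts owned by $D$ lowers the potential by at least $w(D)$. Adding the parts of $C$ raises it by at most $\frac74c(C)$.
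\end{proof}

Let $0<\eps<1/4$ and take $K$ from Theorem \ref{thm:dec}.

\begin{algorithm}[ht]
\caption{}\label{alg}
\textbf{Input:} an instance $(T,\cL,c)$ of the link problem\\
\textbf{Output:} a feasible set of links
\begin{algorithmic}[1]
\State $W\gets$ all parts of all links
\Loop
\State apply Lemma \ref{lem:witness}, replacing $W$ by the subset it gives
\State find a move $(C,D)$ of maximum gain $\gamma$ among those with $K$-thin $C$
\State \textbf{if} $\gamma\leq\eps\,c(F(W))/|\cL|$ \textbf{then return} $F(W)$
\State $W\gets W'$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:link}
For every fixed $\eps>0$ there is a polynomial time $(7/4+\eps)$-approximation algorithm for the link problem.
\end{theorem}
\begin{proof}
The running time of Algorithm \ref{alg} is verified in Section \ref{sec:algo}. Let $F$ be its output. Apply Theorem \ref{thm:dec} to the last witness system and an optimal solution. If $C_i$ is empty, then so is $D_i$, because $U$ is a tree. We may therefore assume that there are at most $|\cL|$ moves. Each has gain at most $\eps c(F)/|\cL|$, and summing the gains gives
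\[
(1-\eps)c(F)-\tfrac74\OPT\leq\eps\,c(F).
\]
Thus $c(F)\leq\frac74\OPT/(1-2\eps)$. The theorem follows by rescaling $\eps$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a deterministic polynomial time $(11/4+\eps)$-approximation algorithm for the cheapest globally rigid supergraph problem in $\R^2$. If the input graph is rigid, then its ratio is $7/4+\eps$.
\end{theorem}
\begin{proof}
Compute a cheapest rigid supergraph $G+F_0$. We have $c(F_0)\leq\OPT$, and $c(F_0)=0$ if $G$ is rigid. An optimal solution for $G$ also makes $G+F_0$ globally rigid. By Theorem \ref{thm:JV}, Lemma \ref{lem:red} and Theorem \ref{thm:link}, we can therefore make $G+F_0$ globally rigid at an additional cost of at most $(7/4+\eps)\OPT$.
\end{proof}

The second part of the next corollary improves the ratio 2 obtained in \cite[Section 8]{JV}.

\begin{corollary}
For arbitrary non-negative costs and every fixed $\eps>0$, there is a $(7/4+\eps)$-approximation algorithm for making a connected graph 2-connected. The same holds for making a $d$-connected chordal graph on at least $d+2$ vertices $(d+1)$-connected, or equivalently, globally rigid in $\R^d$.
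\end{corollary}
\begin{proof}
Both problems ask for a cheapest sufficient family with $\cH=\emptyset$. For the first, $R$ is the block-cut vertex tree and $\cQ$ is the set of cut vertices. For the second this is \cite[Theorem 8.5]{JV}.
\end{proof}

\section{Three-connected graphs}\label{sec:3conn}

If the input graph is 3-connected, we can avoid paying separately for rigidity. We replace each edge by two opposite arcs, as Khuller and Vishkin did for edge-connectivity \cite{KV}, and solve a matroid intersection problem. The matroid is modelled on the one used by Frank for rooted vertex-connectivity \cite{Frank}. For a graph $H$ and a vertex set $X$, let $E_X$ be the set of edges with at least one end in $X$.

\begin{lemma}\label{lem:rank}
Let $H=(V,E)$ be a graph with $n\geq4$ and let $ab\in E$. Then $H$ is ${\cal R}_2$-connected if and only if $r_2(E_X)\geq2|X|+1$ for every non-empty $X\subseteq V-\{a,b\}$.
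\end{lemma}
\begin{proof}
Suppose that $H$ is ${\cal R}_2$-connected, and hence rigid. The sets $E_X$ and $E-E_X$ are non-empty, so $r_2(E_X)+r_2(E-E_X)\geq2n-2$. As $r_2(E-E_X)\leq2(n-|X|)-3$, the inequality follows.

Conversely, the inequality for $X=V-\{a,b\}$ shows that $H$ is rigid. Let $E_1$ be the component of ${\cal R}_2(H)$ containing $ab$, and let $V_1$ be its vertex set. By Theorem \ref{thm:JJ} we have $r_2(E_1)=2|V_1|-3$, so $r_2(E-E_1)=2|X|$ for $X=V-V_1$. Since $E_X\subseteq E-E_1$, the set $X$ must be empty. Hence $E=E_1$.
\end{proof}

\begin{theorem}\label{thm:3conn}
There is a polynomial time 2-approximation algorithm for finding a cheapest ${\cal R}_2$-connected supergraph of an arbitrary graph. Hence there is one for finding a cheapest globally rigid supergraph in $\R^2$ of a 3-connected graph.
\end{theorem}
\begin{proof}
Give the edges of $G$ cost zero. Let $H^*$ be an optimal supergraph. By trying all pairs, we may assume that we know an edge $ab$ of $H^*$. Let $V'=V-\{a,b\}$. Let $A$ be the set of arcs $(u,v)$ with $v\in V'$ and $c(uv)<\infty$, where $(u,v)$ has cost $c(uv)$. For non-empty $J\subseteq A$ put
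\[
f(J)=r_2(J)+|h(J)|-1,
\]
where $r_2(J)$ is the rank of the underlying edge set and $h(J)$ is the set of heads. The function $f$ is monotone, submodular on intersecting pairs, and equal to 1 on single arcs. By a theorem of Edmonds \cite{Edmonds}, the sets $I$ with $|J|\leq f(J)$ for all non-empty $J\subseteq I$ are the independent sets of a matroid. The rank of $J$ is the minimum of $\sum f(J_i)$ over all partitions of $J$. Independence can be tested by submodular function minimization. By weighted matroid intersection (see \cite{Schrijver}) we find a cheapest independent set $I$ in which every vertex of $V'$ has in-degree exactly 3.

We first show that such a set exists among the arcs of $H^*$. For $X\subseteq V'$ let $A_X$ be the set of those arcs of $H^*$ whose head is in $X$. By Rado's theorem it suffices to show that $A_X$ has rank at least $3|X|$. Merging two classes of a partition of $A_X$ that have a common head does not increase $\sum f(J_i)$. So we may assume that $J_i=A_{X_i}$ for a partition $\{X_i\}$ of $X$. Then $f(J_i)\geq3|X_i|$ by Lemma \ref{lem:rank}, as required. Each edge has at most two arcs and $ab$ has none, so $c(I)+c(ab)\leq2\OPT$.

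Let $H$ consist of $ab$ and the edges underlying $I$. For non-empty $X\subseteq V'$, the $3|X|$ arcs of $I$ with head in $X$ show that $3|X|\leq r_2(E_X)+|X|-1$ in $H$. By Lemma \ref{lem:rank}, $H$ is ${\cal R}_2$-connected. As $H$ is rigid, adding the edges of $G$ preserves this property. The second statement follows from Theorem \ref{thm:JJ}.
\end{proof}

\section{Higher dimensions}\label{sec:alld}

A {\it stress} of $(G,p)$ is a linear dependence $\omega\in\R^E$ of the rows of the rigidity matrix. Its {\it stress matrix} is the Laplacian matrix of $G$ with edge weights $\omega$.

\begin{theorem}\cite{GHT}\label{thm:GHT}
Let $(G,p)$ be a generic framework in $\R^d$ with $n\geq d+2$. Then $G$ is globally rigid in $\R^d$ if and only if the common kernel of all stress matrices of $(G,p)$ has dimension $d+1$.
\end{theorem}

\begin{theorem}\label{thm:alld}
There is a randomized polynomial time algorithm that, given $G$, $c$ and $d$, finds with probability at least $1-2^{-n}$ a globally rigid supergraph in $\R^d$ of cost at most $(2+\ln n)\OPT$.
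\end{theorem}
\begin{proof}
Suppose first that we can compute with a generic $p$. Find a cheapest rigid supergraph $G'=(V,E')$, at cost at most $\OPT$, and fix a base $B$ of ${\cal R}_d(G')$. For every pair $f\notin B$ there is a non-zero stress supported on $B+f$, unique up to scaling. Let $Z_f$ be the row space of its stress matrix. For a set $F$ of non-edges of $G'$, the stresses belonging to the pairs $f\in(E'-B)\cup F$ span all stresses of $(G'+F,p)$. Put
\[
\varphi(F)=\dim\sum_{f\in(E'-B)\cup F}Z_f.
\]
By Theorem \ref{thm:GHT}, $G'+F$ is globally rigid if and only if $\varphi(F)$ attains its largest value $n-d-1$. The function $\varphi$ is monotone, submodular, integer valued and at most $n$. For such a function, Wolsey \cite{Wolsey} proved that the greedy algorithm attains the largest value at a cost within a factor $1+\ln n$ of the minimum. This gives the stated ratio.

In each of the two stages we replace $p$ by independent random integers from $\{1,\dots,2^{3n^2}\}$. A stage depends only on the values of $r_d$ or $\varphi$ on at most $2^{n^2/2}$ edge sets. By Cramer's rule, the stresses above can be scaled to have polynomial entries of degree at most $dn$. So each value equals its generic value unless a certain non-zero polynomial of degree at most $2n^3$ vanishes at $p$. The Schwartz--Zippel lemma and the union bound show that the failure probability is at most $2^{-n}$.
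\end{proof}

\section{Algorithmic aspects}\label{sec:algo}

It remains to show that Algorithm \ref{alg} runs in polynomial time for fixed $\eps$. Since $\Phi(W)\leq\frac74c(F(W))$, each iteration except the last multiplies the potential by at most $1-4\eps/(7|\cL|)$. The potential is a multiple of $1/4$, it starts at no more than $\frac74c(\cL)$, and the algorithm stops if it is zero. Hence the number of iterations is polynomial.

Line 4 is carried out by dynamic programming from the leaves of $T$. A state at a node $t$ is a pair $(Y,b)$. Here $Y$ is the set of links of $C$ that pass $t$, and the bit $b$ says whether the witness of the edge above $t$ is in $D$. At the root we only use $(\emptyset,0)$. The value of a state is the largest possible contribution to the gain from the links with apex in the subtree of $t$ and the witnesses with top edge in that subtree.

To evaluate $(Y,b)$, we enumerate the set $Z$ of links of $C$ with apex $t$, subject to $|Y|+|Z|\leq K$, and the set $X\subseteq\delta(t)$ of edges whose witnesses are in $D$. Each link contributes at most two edges of $\Gamma(C)$ on $\delta(t)\cup\{o\}$, and $U$ is a tree, so we may assume that $|X|\leq2K$. We accept $(Z,X)$ if the following two conditions hold.
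\begin{itemize}[noitemsep]
\item The pairs $e\pi(e)$ with $e\in\delta(t)-X$, together with $\Gamma(Y\cup Z)$, connect $\delta(t)\cup\{o\}$.
\item If $\delta(t)$ has an inner edge, then this edge is in $X$ exactly when $b=1$.
\end{itemize}
The sets $Y\cup Z$ and $X$ determine the state of every child of $t$. The value of the choice is the sum of the values of these states, plus the weights of the witnesses with top edge in $X$, minus $\frac74c(Z)$. We take the maximum over all accepted choices, or $-\infty$ if there is none.

A pair $(C,D)$ is a move exactly when the first condition holds at every node. So the value at the root is the maximum gain, and a corresponding move is recovered by backtracking. This takes $(|\cL|+|V(T)|)^{O(K)}$ arithmetic operations. The constant $K$ grows very quickly with $1/\eps$, and we have not tried to optimize it.

\end{document}
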